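\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vm}{\mathbf m}
\newcommand{\vn}{\mathbf n}
\newcommand{\vk}{\mathbf k}
\newcommand{\vq}{\mathbf q}
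\newcommand{\vB}{\mathbf B}
\newcommand{\vF}{\mathbf F}
\newcommand{\vJ}{\mathbf J}
\newcommand{\vU}{\mathbf U}
\newcommand{\vV}{\mathbf V}
\newcommand{\tI}{\mathsf I}
\newcommand{\tM}{\mathsf M}
\newcommand{\tP}{\mathsf P}
\newcommand{\tQ}{\mathsf Q}
\newcommand{\tR}{\mathsf R}
\newcommand{\tS}{\mathsf S}
\newcommand{\tT}{\mathsf T}
\newcommand{\tW}{\mathsf W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{\bf On global weak solutions with exact energy balance to the compressible inviscid magnetohydrodynamic system with smooth initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a barotropic, inviscid, magnetically resistive fluid on the three-dimensional torus. We prove that every smooth initial state whose Lorentz force is not identically zero gives rise to uncountably many weak solutions that exist for all times, are continuous for $t>0$, and satisfy the local energy balance as an equality. They separate from the classical solution immediately, although they agree with it to infinite order at $t=0$ in every $L^r$, $r<\infty$. This cannot happen if the velocity is bounded. Without the condition on the Lorentz force, a uniformly small change of the initial velocity produces uncountably many continuous global solutions with the same energy balance. The proof uses convex integration with thin rarefied layers aligned with the magnetic field.
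\end{abstract}

{\bf Keywords:} compressible magnetohydrodynamics, energy balance, weak--strong uniqueness, convex integration

{\bf Mathematics Subject Classification.} 76W05, 35A02, 35D30.

\section{Introduction}

The density $\vr$, the velocity $\vv$ and the magnetic field $\vB$ of a compressible inviscid fluid with unit resistivity obey the equations of magnetohydrodynamics (MHD)
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\p_t\vr+\Div(\vr\vv)=0,\\
&\p_t(\vr\vv)+\Div(\vr\vv\otimes\vv)+\nabla p(\vr)=\curl\vB\times\vB,\\
&\p_t\vB=\curl(\vv\times\vB)+\Delta\vB,\qquad \Div\vB=0.
\end{aligned}\right.
\end{equation}
We work on the torus $\Om=(\mathbb R/\mathbb Z)^3$ and prescribe
\begin{equation}\label{data}
[\vr,\vv,\vB](0,\cdot)=[\vr_0,\vv_0,\vB_0].
\end{equation}
The Lorentz force is a divergence:
\[
\vF(\vB):=\curl\vB\times\vB=-\Div\tM(\vB),\qquad \tM(\vB):=\tfrac12|\vB|^2\tI-\vB\otimes\vB .
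\]
With $H(\vr)=\vr\int_1^\vr p(z)z^{-2}\,{\rm d}z$, smooth solutions satisfy the local energy balance
\begin{equation}\label{energy}
\begin{aligned}
&\p_t\Big(\tfrac12\vr|\vv|^2+H(\vr)+\tfrac12|\vB|^2\Big)+|\curl\vB|^2\\
&\qquad+\Div\Big[\big(\tfrac12\vr|\vv|^2+H(\vr)+p(\vr)\big)\vv+(\curl\vB-\vv\times\vB)\times\vB\Big]=0 .
\end{aligned}
\end{equation}

For \emph{incompressible} ideal MHD, the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS1,DS2} has produced many anomalous weak solutions; see Faraco et al.\ \cite{FLS}, Beekie et al.\ \cite{BBV}, and Giardi and Sz\'ekelyhidi \cite{GS}.

For the \emph{compressible Euler} system, that is $\vB=0$, much is known about wild data, which admit infinitely many solutions obeying an energy inequality. Chen et al.\ \cite{CVY} proved that they are dense when the inequality is integrated in space. Chiodaroli and Feireisl \cite{CF} obtained density with the local inequality on short time intervals. Boutros and Markfelder \cite{BM} reached arbitrary time intervals with the local inequality: their data are dense in $L^r$, $r<\infty$, and their solutions are bounded. In three dimensions, both \cite{CVY} and \cite{BM} require $p=a\vr^\gamma$ with $1<\gamma\le5/3$. Giri and Kwon \cite{GK} constructed non-unique H\"older continuous solutions with local energy equality, for initial momenta produced by the construction. Chiodaroli et al.\ \cite{CKMS} found particular smooth data for which uniqueness fails after the classical solution breaks down. It cannot fail earlier, by the weak--strong uniqueness principle \cite{Daf}.

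For \emph{compressible MHD}, the closest work is that of Feireisl and Li \cite{FL}. They showed that \eqref{mhd} has infinitely many weak solutions on any finite time interval for all regular data with positive density. The velocity of these solutions is merely bounded, and their energy jumps upwards at $t=0$. They also showed that, given $\vr_0$ and $\vB_0$, there is some $\vv_0\in L^\infty$ for which infinitely many solutions have total energy at most the initial one. More recently, Li and Qu \cite{LQ} proved non-uniqueness for hypo-dissipative compressible MHD, and Huang and Zhou \cite{HZ} for the compressible Navier--Stokes system, in both cases without an energy inequality. Global smooth solutions to \eqref{mhd} near certain constant states were obtained by Li and Qiao \cite{LQi}.

The Euler case suggests that prescribed smooth data, an energy inequality and immediate non-uniqueness exclude one another. We show that for \eqref{mhd} they do not. Our results are the following.
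\begin{itemize}
\item For \emph{all} smooth data with $\vF(\vB_0)\not\equiv0$ there are uncountably many weak solutions on $[0,\infty)$ that are continuous for $t>0$ and satisfy \eqref{energy}, including its initial condition; see Theorem \ref{T1}.
\item Their velocity is continuous in time with values in $L^r(\Om)$ for every $r<\infty$, whereas weak--strong uniqueness holds for bounded velocities; see Proposition \ref{Pws}.
\item For arbitrary smooth $\vr_0$ and $\vB_0$, a \emph{uniformly} dense set of initial velocities admits uncountably many \emph{continuous} global solutions satisfying \eqref{energy}; see Theorem \ref{T2}. For $\vB_0=0$ this strengthens the three-dimensional results of \cite{CVY,BM} and extends them to all $\gamma\ge1$.
\end{itemize}
To our knowledge, even the existence of one global weak solution with an energy inequality was not known for the class of data in the first item.

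The mechanism is as follows. Let thin layers of very low density slide rapidly along surfaces tangent to $\vB$. They carry almost no mass or kinetic energy and cause almost no Ohmic loss. However, the magnetic field is transported by the volume average of the velocity, to which the layers do contribute. The field therefore slips through the fluid with a velocity that we can prescribe. A slip along the Lorentz force releases magnetic energy, which pays for further layers, and this process can start from zero at $t=0$. At later times a fast uniform slip averages the Lorentz force out, which reduces global existence to a question about the Euler system.

Section \ref{S2} contains the precise statements. Subsolutions are introduced in Section \ref{S3}, perturbed in Section \ref{S4}, and continued in time in Section \ref{S5}. The main theorem is proved in Section \ref{S6}, and the other two results in Section \ref{S7}.

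\section{Preliminaries and main results}\label{S2}

Throughout the paper we assume that, for some constant $c_p$,
\begin{equation}\label{press}
p\in C([0,\infty))\cap C^\infty((0,\infty)),\quad p(0)=0,\quad p'>0,\quad 0\le\vr p''(\vr)\le c_p\,p'(\vr),
\end{equation}
which includes $p=a\vr^\gamma$ for $a>0$, $\gamma\ge1$. We also assume
\begin{equation}\label{smooth}
\vr_0,\vv_0,\vB_0\in C^\infty(\Om),\qquad \vr_0>0,\qquad \Div\vB_0=0 .
\end{equation}

\begin{Definition}
A triple $[\vr,\vv,\vB]$ with $\vr\geq 0$ is a \emph{weak solution} if $\vr,\vB\in L^\infty$, $\vv\in L^3$ and $\nabla\vB\in L^2$ on $(0,T)\times\Om$ for each $T<\infty$, and \eqref{mhd} holds against test functions in $C_c^\infty([0,\infty)\times\Om)$, with the initial terms given by \eqref{data}. It is \emph{conservative} if \eqref{energy} holds in the same sense, with the initial energy density $\frac12\vr_0|\vv_0|^2+H(\vr_0)+\frac12|\vB_0|^2$.
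\end{Definition}

Since $p'>0$, system \eqref{mhd} is symmetrizable hyperbolic--parabolic. By the standard local theory \cite{VH,Kaw}, data \eqref{smooth} generate a classical solution $[\vr_*,\vu_*,\vB_*]\in C^\infty([0,\tau_*]\times\Om)$ with $\vr_*>0$, for some $\tau_*>0$. Here is our main result.

\begin{Theorem}\label{T1}
Assume \eqref{press}, \eqref{smooth} and
\begin{equation}\label{lorentz}
\curl\vB_0\times\vB_0\not\equiv0 .
\end{equation}

Then, for every $\delta>0$, problem \eqref{mhd}, \eqref{data} has uncountably many conservative weak solutions on $[0,\infty)\times\Om$ whose densities at time $\delta$ are pairwise different. In $(0,\infty)\times\Om$, the density is smooth and positive and $\vv,\vB$ are continuous. Moreover, for all finite $r,N,T\geq1$,
\[
\vr,\vv\in C([0,T];L^r(\Om)),\qquad \vB\in C([0,T]\times\Om)\cap L^r(0,T;W^{1,r}(\Om)),
\]
\begin{equation}\label{flat}
\|(\vr-\vr_*)(t)\|_{L^r}+\|(\vv-\vu_*)(t)\|_{L^r}+\|(\vB-\vB_*)(t)\|_{L^\infty}=O(t^N)\quad\text{as }t\to0 .
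\end{equation}
\end{Theorem}

\begin{Remark}
Condition \eqref{lorentz} is open. It is also dense, because $\vF(\vB_0+\ep\vB')$ is a polynomial in $\ep$ with leading coefficient $\vF(\vB')$. It cannot simply be dropped: a constant state is the only minimizer of the energy with its mass, momentum and mean field, so it admits no other conservative solution. Our hypotheses on $p$ and on the smoothness of the data are stronger than those of \cite{FL}, and we do not treat heat conducting fluids.
\end{Remark}

The range $r<\infty$ is optimal, and the density must approach zero somewhere as $t\to0$.

\begin{Proposition}\label{Pws}
Let $0<T\le\tau_*$. If $\vv$ or $1/\vr$ is bounded in $(0,T)\times\Om$, then a conservative weak solution coincides there with the classical solution.
\end{Proposition}

Without \eqref{lorentz} we have the following result.

\begin{Theorem}\label{T2}
Assume \eqref{press} and \eqref{smooth}, and let $\ep>0$.

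Then there is $\tilde\vv_0\in C(\Om;\mathbb R^3)$ with $\|\tilde\vv_0-\vv_0\|_{L^\infty}<\ep$ such that the data $[\vr_0,\tilde\vv_0,\vB_0]$ admit uncountably many conservative weak solutions that are continuous in $[0,\infty)\times\Om$ and have smooth positive density. If $\vB_0=0$, then $\vB\equiv0$.
\end{Theorem}

We close this section with the standard facts used in the proofs.

\medskip
{\bf (F1)} Since $H''=p'/\vr$, the functions $p$, $H$ and $c_pH-p$ are convex. As $p(\vr)/\vr$ is nondecreasing, $H(\vr)\ge p(1)\vr\log\vr$. We put $G=H-\frac32p$. Both $G$ and $\vr G'=H+p-\frac32\vr p'$ are bounded on bounded subsets of $(0,\infty)$.

\medskip
{\bf (F2)} There is a Fourier multiplier $\mathcal R$ of order $-1$, with values in symmetric traceless matrices, such that $\Div\mathcal R\mathbf f=\mathbf f$ if $\mathbf f$ has zero mean \cite{DS3}. The operators $\mathcal R$ and $\nabla\Delta^{-1}$ vanish on constants and are compact from $L^r(\Om)$ to $C(\Om)$ for $r>3$. The operator $\mathcal R\Div$ is bounded on $C^{1/2}(\Om)$.

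\medskip
{\bf (F3)} On $[t_0,T]\times\Om$, let $z=\mathcal Kg$ solve $\p_tz-\Delta z=g$, $z(t_0)=0$. Then $\|\p_tz\|_{L^r}+\|\nabla^2z\|_{L^r}\le C\|g\|_{L^r}$ for $1<r<\infty$. For $r>10$, $\mathcal K$ is compact from $L^r$ to $C([t_0,T];C^{3/2}(\Om))$; see \cite{LSU}.

\medskip
{\bf (F4)} For $\vU\in L^\infty$ and smooth solenoidal $\vB(t_0)$, the equation $\p_t\vB=\curl(\vU\times\vB)+\Delta\vB$ is equivalent to
\begin{equation}\label{duhamel}
\vB=e^{(t-t_0)\Delta}\vB(t_0)+\curl\mathcal K(\vU\times\vB).
\end{equation}
Since $\|\nabla e^{t\Delta}\|_{L^\infty\to L^\infty}\le Ct^{-1/2}$, there is a unique bounded solution $\vB[\vU]$, with a bound depending on $\vU$ only through $\|\vU\|_{L^\infty}$. It is smooth if $\vU$ is. If $\vU_j\to\vU$ weakly-$*$ in $L^\infty$, then (F3) and uniqueness give $\vB[\vU_j]\to\vB[\vU]$ in $C([t_0,T];C^{1/2}(\Om))$ and $\nabla\vB[\vU_j]\to\nabla\vB[\vU]$ weakly in every $L^r$, $r<\infty$. The latter convergence is strong if also $\vU_j\to\vU$ in $L^2$.

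\section{The relaxed system and subsolutions}\label{S3}

As in \cite{FL}, the induction equation will always be solved exactly. As in \cite{Is,DK,GK}, we introduce a Reynolds stress $\tR$ and an unresolved energy flux $\vq$; see also \cite{GeK,Mar}. We add a slip velocity $\vV$ and two scalars $h$ and $d$, which will record the energy stored in an oscillation and its Ohmic loss.

\begin{Definition}
A \emph{relaxed flow} on a time interval $I$ is a tuple $Z=[\vr,\vu,\vB,\tR,\vq,\vV,h,d]$, smooth in $I\times\Om$, with $\vr>0$ and $\tR$ symmetric, such that
\begin{equation}\label{rel}
\left\{\begin{aligned}
&\p_t\vr+\Div(\vr\vu)=0,\\
&\p_t(\vr\vu)+\Div(\vr\vu\otimes\vu+\Pi)=\vF(\vB),\\
&\p_t\vB=\curl(\vU\times\vB)+\Delta\vB,\qquad\Div\vB=0,\\
&\p_te+\Div(e\vu+\Pi\vu+\vq)=\vU\cdot\vF(\vB)-d,
\end{aligned}\right.
\end{equation}
where
\[
\vU=\vu+\vV,\qquad\Pi=p(\vr)\tI+\tR,\qquad e=\tfrac12\vr|\vu|^2+H(\vr)+\tfrac12\tr\tR+h .
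\]
It is a \emph{subsolution} if $\vV=0$, $h=d=0$ and $\tR$ is positive definite everywhere. In that case we set
\[
\cS_0[Z]=\Big(\frac{\tr\tR}{\vr}\Big)^{1/2},\qquad \cS[Z]=\cS_0[Z]+\frac{|\vq|}{\la_{\min}(\tR)} .
\]
\end{Definition}

Equation \eqref{rel}$_3$ implies
\begin{equation}\label{poynting}
\p_t\tfrac12|\vB|^2+\Div\big[(\curl\vB-\vU\times\vB)\times\vB\big]+|\curl\vB|^2=-\vU\cdot\vF(\vB).
\end{equation}
When $\tR,\vq,\vV,h,d$ vanish, the sum of \eqref{rel}$_4$ and \eqref{poynting} is \eqref{energy}. In terms of the momentum $\vm=\vr\vu$, put
\[
\tQ(\vr,\vm)=\frac{\vm\otimes\vm}{\vr}+p(\vr)\tI,\qquad \cE(\vr,\vm)=\int_\Om\Big(\frac{|\vm|^2}{2\vr}+H(\vr)\Big)\dx,
\]
\begin{equation}\label{total}
\cT(t)=\cE(\vr,\vm)(t)+\frac12\int_\Om(\tr\tR+|\vB|^2)(t)\dx+\int_{t_0}^t\!\int_\Om|\curl\vB|^2\dx\dt' .
\end{equation}
For every relaxed flow on $[t_0,T]$, integration of the same sum gives
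\begin{equation}\label{budget}
\cT(t)+\int_\Om h(t)\dx+\int_{t_0}^t\!\int_\Om d\dx\dt'=\text{const}.
\end{equation}

Errors will be absorbed in the following way. Let $\mathbf f,g$ be smooth, with $\int_\Om\mathbf f\dx=0$, and set
\begin{equation}\label{corr}
z=\mathcal Kg,\quad \tS=\mathcal R\mathbf f+\tfrac23(z\tI-\mathcal R\nabla z),\quad
\tR'=\tR+\tS,\quad \vq'=\vq-\nabla z-z\vu-\tS\vu .
\end{equation}
Then $\Div\tS=\mathbf f$ and $\frac12\tr\tS=z$. Replacing $\tR,\vq$ by $\tR',\vq'$ therefore adds $\mathbf f$ and $g$ to the left-hand sides of \eqref{rel}$_2$ and \eqref{rel}$_4$, respectively.

\section{Oscillatory lemma and reduction of the stress}\label{S4}

In this section $Z$ is a relaxed flow on a compact interval $[t_0,T]$.

\subsection{Oscillatory lemma}

Let $\phi$ be smooth, with $\nabla\phi\ne0$, on a relatively open set $\mathcal O\subset[t_0,T]\times\Om$. Let $K\subset\mathcal O$ be compact, and put
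\[
\vn=\frac{\nabla\phi}{|\nabla\phi|},\qquad s=\frac{\p_t\phi+\vu\cdot\nabla\phi}{|\nabla\phi|}.
\]
A \emph{profile} is a function $f(t,x,y)$ that is $2\pi$-periodic in $y$ and independent of $y$ for $(t,x)\notin K$. We denote its mean in $y$ by $\av f$, and write $f^\circ=f-\av f$ and $f^\la(t,x)=f(t,x,\la\phi(t,x))$. For smooth $f$, repeated integration by parts shows that $\int_\Om(f^\circ)^\la\dx$ and each of its time derivatives are $O(\la^{-N})$ for all $N$. By approximation,
\begin{equation}\label{aver}
\int_\Om f^\la\dx\to\int_\Om\av f\dx\quad\text{uniformly in $t$ as }\la\to\infty
\end{equation}
for every continuous profile.

A \emph{wave} supported in $K$ is a pair of smooth profiles $\sigma>0$ and $\vw$, equal to $1$ and $0$ outside $K$, such that
\begin{equation}\label{wave}
\av\sigma=1,\qquad\av{\sigma\vw}=0,\qquad\vw\cdot\vn=0,\qquad\text{and either $\sigma\equiv1$ or $s\equiv0$.}
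\end{equation}
To a wave we associate $\hat\vr=\vr\sigma$, $\hat\vu=\vu+\vw$ and
\begin{equation}\label{hats}
\begin{aligned}
\tW&=\av{\hat\vr\,\vw\otimes\vw},\qquad h_w=\av{G(\hat\vr)}-G(\vr),\qquad d_w=(\vB\cdot\vn)^2\av{|\vw^\circ|^2},\\
\vq_w&=\big\langle\big(\tfrac12\hat\vr|\vw|^2+G(\hat\vr)\big)\vw\big\rangle+\big(\tfrac12\tr(\Pi-\tW)+h-h_w\big)\av\vw+(\Pi-\tW)\av\vw,\\
\hat\tR&=\tR-\tW+\big(p(\vr)-p(\hat\vr)\big)\tI-\vr s(\vw\otimes\vn+\vn\otimes\vw),\\
\hat\vq&=\vq-\vq_w+\big[\tfrac12\vr s\big(|\vw|^2+\av{|\vw|^2}\big)-\vn\cdot\tR\vw^\circ\big]\vn .
\end{aligned}
\end{equation}

\begin{Lemma}\label{Losc}
Given a wave, there are relaxed flows $Z_\la$, defined for large $\la$, such that
\[
\vB_\la(t_0)=\vB(t_0),\qquad\vV_\la=\vV-\av\vw,\qquad h_\la=h-h_w,\qquad d_\la=d-d_w,
\]
\begin{equation}\label{unif}
[\vr_\la,\vu_\la,\vB_\la,\tR_\la,\vq_\la]-[\hat\vr^\la,\hat\vu^\la,\vB,\hat\tR^\la,\hat\vq^\la]\to0\quad\text{uniformly as }\la\to\infty .
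\end{equation}
If $\sigma\equiv1$, then $\vr_\la=\vr$. Moreover, the following locality property holds.
\begin{itemize}
\item[\rm(L)] If $K\subset\{t>t_1\}$, the flow is unchanged for $t\le t_1$. If $K\subset\{t<t_2\}$, then $\vr,\vu,\vV,h,d$ are unchanged for $t\ge t_2$, and the change of $\vB,\tR,\vq$ can be made arbitrarily small in any prescribed $C^N([t_2,T]\times\Om)$.
\end{itemize}
\end{Lemma}

\begin{proof}
{\bf Step 1: mass.} By \eqref{wave}, the space-time vector $\mathbf a=(\hat\vr-\vr,\hat\vr\hat\vu-\vr\vu)$ has zero mean and is orthogonal to $\nabla_{t,x}\phi$. Let $\mathbf a_1$ be its primitive in $y$ with zero mean, and let $\mathbf N=(0,\vn/|\nabla\phi|)$. Then
\[
\la^{-1}\Div_{t,x}(\mathbf a_1\otimes\mathbf N-\mathbf N\otimes\mathbf a_1)^\la=\mathbf a^\la+\la^{-1}\mathbf a_2^\la
\]
for a profile $\mathbf a_2$ with zero mean. By antisymmetry this field is divergence free in space-time. Its time component vanishes if $\sigma\equiv1$. We subtract from its spatial part the integral of that part over $\Om$, which is a function of $t$ of size $O(\la^{-N})$ with all derivatives. Adding the result to $(\vr,\vr\vu)$ defines $(\vr_\la,\vr_\la\vu_\la)$. Then \eqref{rel}$_1$ holds and the total momentum is unchanged.

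{\bf Step 2: magnetic field.} Set $\vU_\la=\vu_\la+\vV_\la=\vU+(\vw^\circ)^\la+O(\la^{-1})$ and $\vB_\la=\vB[\vU_\la]$. By (F4), $\vB_\la\to\vB$ in $C([t_0,T];C^{1/2})$, and $\vJ_\la:=\curl\vB_\la\to\curl\vB$ weakly in $L^r$. We claim that
\begin{equation}\label{work}
\vU_\la\cdot\vF(\vB_\la)\to\vU\cdot\vF(\vB)-d_w\quad\text{weakly in }L^r,\ 1<r<\infty .
\end{equation}
The left-hand side equals $-\vJ_\la\cdot(\vU_\la\times\vB_\la)$ and is bounded in $L^r$. It is thus enough to show that $\vJ_\la\cdot(\vw^\circ\times\vB)^\la\to d_w$ in distributions. Since $\vw^\circ\perp\vn$,
\[
\vw^\circ\times\vB=b\,\vn+\mathbf c,\qquad b=\vn\cdot(\vw^\circ\times\vB),\qquad\mathbf c=(\vB\cdot\vn)\,\vw^\circ\times\vn .
\]
Let $b_1,\vw_1$ be the primitives of $b,\vw^\circ$ with zero mean, and let $\varphi\in C_c^\infty((t_0,T)\times\Om)$. Up to errors $O(\la^{-1})$,
\[
\varphi b^\la\vn=\nabla\frac{\varphi b_1^\la}{\la|\nabla\phi|},\qquad
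\varphi\mathbf c^\la=\curl\mathbf A_\la,\quad\text{where }\mathbf A_\la=-\frac{\varphi(\vB\cdot\vn)\vw_1^\la}{\la|\nabla\phi|}.
\]
As $\Div\vJ_\la=0$, the normal part contributes nothing in the limit. For the other part, the induction equation gives
\[
\iint(\vJ_\la-\vU_\la\times\vB_\la)\cdot\curl\mathbf A_\la\dx\dt=\iint\vB_\la\cdot\p_t\mathbf A_\la\dx\dt\to0,
\]
because $\p_t\mathbf A_\la\to0$ weakly-$*$ in $L^\infty$ and $\vB_\la$ converges uniformly. Hence $\vJ_\la\cdot\mathbf c^\la$ has the same limit as $(\vU_\la\times\vB_\la)\cdot\mathbf c^\la$, namely $\av{|\mathbf c|^2}=d_w$. This div--curl argument, in the spirit of \cite{Mur}, proves \eqref{work}.

{\bf Step 3: momentum and energy.} The profiles corresponding to $\Pi$ and $e$ are
\[
\hat\Pi=\Pi-\tW-\vr s(\vw\otimes\vn+\vn\otimes\vw),\qquad
\hat e=\tfrac12\hat\vr|\hat\vu|^2+G(\hat\vr)+\tfrac12\tr(\Pi-\tW)+h-h_w .
\]
From \eqref{wave} we have $\tW\vn=0$, $s\hat\vr=s\vr$ and $s\av\vw=0$. Expanding the products, we find
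\begin{gather*}
\av{\hat\vr\hat\vu\otimes\hat\vu+\hat\Pi}=\vr\vu\otimes\vu+\Pi,\qquad
s\hat\vr\hat\vu+\hat\Pi\vn=s\vr\vu+\Pi\vn,\qquad\av{\hat e}=e,\\
\av{\hat e\hat\vu+\hat\Pi\hat\vu}=e\vu+\Pi\vu+\vq_w-\vr s\av{|\vw|^2}\vn,\\
(s\hat e+\vn\cdot\hat\Pi\hat\vu)^\circ=\vn\cdot\tR\vw^\circ-\tfrac12\vr s(|\vw|^2)^\circ .
\end{gather*}
Let $\Phi_0$ be either $(\hat e,\hat e\hat\vu+\hat\Pi\hat\vu+\hat\vq)$ or a row of $(\hat\vr\hat\vu,\hat\vr\hat\vu\otimes\hat\vu+\hat\Pi)$. By these identities and the definition of $\hat\vq$, the mean $\av{\Phi_0}$ is the corresponding space-time flux of $Z$, and $\Phi_0\cdot\nabla_{t,x}\phi$ does not depend on $y$.

The same flux, evaluated at $\vr_\la,\vu_\la,\hat\tR^\la,\hat\vq^\la,h_\la$, equals $\Phi_0^\la+\la^{-1}\Phi_1^\la$ for some profile $\Phi_1$, up to a remainder $O(\la^{-1})$ in $C^1$. Its divergence has no term of order $\la$, and equals
\[
\Div_{t,x}\av{\Phi_0}+\big(\Div_{t,x}\Phi_0^\circ+\p_y\Phi_1\cdot\nabla_{t,x}\phi\big)^\la+O(\la^{-1}).
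\]
The profile in parentheses has zero mean. Thus the left-hand sides of \eqref{rel}$_2$ and \eqref{rel}$_4$ become $\vF(\vB)+\mathbf f_\la$ and $\vU\cdot\vF(\vB)-d+g_\la$, where $\mathbf f_\la,g_\la$ are uniformly bounded and tend to zero weakly in $L^r(\Om)$, uniformly in $t$. By Step 1, $\int_\Om\mathbf f_\la\dx=0$.

{\bf Step 4: correction.} Define $\tR_\la,\vq_\la$ by applying \eqref{corr}, with velocity $\vu_\la$, to $\hat\tR^\la,\hat\vq^\la$ and
\[
\mathbf f=\Div\big(\tM(\vB)-\tM(\vB_\la)\big)-\mathbf f_\la,\qquad
g=\vU_\la\cdot\vF(\vB_\la)-\vU\cdot\vF(\vB)+d_w-g_\la .
\]
The result is a relaxed flow. By (F2), (F3) and \eqref{work}, the corrections tend to zero uniformly, which gives \eqref{unif}.

The first part of (L) is clear, since all equations were solved forward in time. For the second, pick $t_2'<t_2$ with $K\subset\{t<t_2'\}$. For $t>t_2'$ we have $\vU_\la=\vU$ and $\mathbf f_\la=0$, $g_\la=d_w=0$. There $\vB_\la-\vB$ solves a fixed linear parabolic system with smooth coefficients and tends to zero uniformly. Interior regularity shows that it, and then $\mathcal Kg$, tend to zero with all derivatives on compact subsets of $(t_2',T]\times\Om$.
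\end{proof}

\subsection{Rarefied layers}

The following waves turn a slip into a genuine velocity.

\begin{Lemma}\label{Llayer}
Suppose that $s\equiv0$. Let $\vV'$ be a smooth field with $\vV'\cdot\vn=0$, and let $\chi\in C_c^\infty(\mathcal O;[0,1])$ equal $1$ on $\supp\vV'$. For $0<\alpha,\beta\le\frac14$ there is a wave supported in $\supp\chi$ such that $\av\vw=\vV'$ and
\begin{gather*}
\beta\le\sigma\le1+4\alpha,\qquad\av{|\sigma-1|}\le8\alpha,\qquad|\vw|\le4|\vV'|/\alpha,\qquad\av{|\vw|}\le3|\vV'|,\\
\tr\tW\le C\beta|\vV'|^2/\alpha,\qquad\hat\tR\ge\tR-C\big(\alpha+\beta|\vV'|^2/\alpha\big)\tI,\\
0\le d_w\le12(\vB\cdot\vn)^2|\vV'|^2/\alpha,\qquad|h_w|\le C\alpha,\qquad
|\nabla_{t,x}h_w|\le C\alpha\big(|\nabla_{t,x}\vr|+|\nabla_{t,x}\chi|/\beta\big).
\end{gather*}
Here $C$ depends only on $p$ and on positive upper and lower bounds for $\vr$.
\end{Lemma}

\begin{proof}
Choose smooth periodic functions $\theta_1,\theta_2$ of $y$ with
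\[
0\le\theta_1\le1,\quad\av{\theta_1}\le2\alpha,\quad0\le\theta_2\le2/\alpha,\quad\av{\theta_2}=1,\quad\theta_1=1\text{ on }\supp\theta_2,
\]
and set
\[
\sigma_0=\beta+(1-\beta)\frac{1-\theta_1}{\av{1-\theta_1}},\quad\omega=\frac{\theta_2-\beta}{1-\beta},\quad
\sigma=1+\chi(\sigma_0-1),\quad\vw=\omega\vV' .
\]
Then $\av{\sigma_0}=\av\omega=1$. Since $\sigma_0=\beta$ on $\supp\theta_2$, we have $\av{\sigma_0\omega}=0$ and $\av{\sigma_0\omega^2}=\beta\av{\omega\theta_2}/(1-\beta)\le8\beta/\alpha$. This gives \eqref{wave} and the bounds on $\sigma,\vw,\tW,d_w$. The bound on $\hat\tR$ follows from $p(\vr\sigma)\le p(\vr)+C\alpha$.

By (F1), for $0<\sigma\le2$ both $|G(\vr\sigma)-G(\vr)|$ and $|\sigma G'(\vr\sigma)-G'(\vr)|$ are at most $C|\sigma-1|$. Also $|G'(\vr\sigma)|\le C/\beta$. These facts yield the bounds on $h_w$.
\end{proof}

\subsection{Reduction of the stress and of the flux}

We remove $\tR$ and $\vq$ one direction at a time, following the steps and stages of Nash \cite{Nash}. The use of third moments to cancel $\vq$ comes from \cite{Is,DK}. Define
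\[
\psi(\mu,y)=\sqrt{2(1-\kappa^2)}\sum_{l\ge1}\kappa^{l-1}\cos ly,\qquad\kappa=\frac{\mu}{\sqrt{\mu^2+9/2}},\qquad\mu\in\mathbb R .
\]
This function is smooth. From $\av{(\sum_l c_l\cos ly)^3}=\frac34\sum_{j,l}c_jc_lc_{j+l}$ we obtain
\begin{equation}\label{psi}
\av\psi=0,\qquad\av{\psi^2}=1,\qquad\av{\psi^3}=\frac{3\kappa}{\sqrt{2(1-\kappa^2)}}=\mu,\qquad|\psi|\le C(1+|\mu|).
\end{equation}
An \emph{$\eta$-partition} is a finite family of smooth $\zeta_j\ge0$ on $[t_0,T]\times\Om$ with $\sum\zeta_j^2=1$, whose supports have diameter at most $\eta$ and overlap at most $N_0$ times, where $N_0$ is an absolute constant. We fix points $z_j\in\supp\zeta_j$ and put $\Sigma=\sum\zeta_j^3\ge N_0^{-1/2}$.

\begin{Lemma}\label{Ldir}
Let $\vk$ be a unit vector, let $a\ge0$ and $\mu$ be smooth functions, and let $\ep>0$. There is a relaxed flow $Z'$, with the same $\vr,\vV,h$ and $\vB(t_0)$ as $Z$, such that
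\begin{gather*}
|\vu'-\vu|\le Ca(1+|\mu|)+\ep,\qquad\int_\Om|\vu'-\vu|\dx\le C\int_\Om a\dx+\ep,\\
|\vB'-\vB|+|d'-d|+|\tR'-\tR+\vr a^2\vk\otimes\vk|\le\ep,\\
|\vq'-\vq+\tfrac12\vr a^3\mu\vk|\le Ca(1+|\mu|)\,|\vk\times\tR\vk|+\ep .
\end{gather*}
The constant $C$ is absolute, and {\rm(L)} holds with $K=\supp a$.
\end{Lemma}

\begin{proof}
Take an $\eta$-partition and unit vectors $\vn_j$ orthogonal to both $\vk$ and $\vB(z_j)$. Apply Lemma \ref{Losc} successively to the waves
\[
\phi_j=\vn_j\cdot(x-t\vu(z_j)),\qquad\sigma=1,\qquad\vw_j=\zeta_j\,a\,\psi(\mu/\Sigma,y)\,\vk,
\]
where $\phi_j$ is defined near $\supp\zeta_j$. Choose the frequencies so large that the errors in \eqref{unif}, and in \eqref{aver} for $f=|\vw_j|$, add up to at most $\eta$. The bounds on $\vu'-\vu$ follow from \eqref{psi} and the bounded overlap.

Every $\vw_i$ is orthogonal to every $\vn_j$. Hence, when the $j$-th wave is added, the current flow satisfies $|s|+|\vB\cdot\vn_j|=O(\eta)$ on $\supp\zeta_j$. Here and below the constants in $O(\eta)$ do not depend on $\eta$ or $j$. By \eqref{hats}, the total change of $d$ is $O(\eta)$, and the stress after $j$ steps is
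\[
\tR-\sum_{i\le j}\zeta_i^2\vr a^2\,\vk\otimes\vk+O(\eta).
\]
In particular, the term $\vn\cdot\tR\vw^\circ$ in the $j$-th step is bounded by $|\vw_j|(|\vk\times\tR\vk|+O(\eta))$. The terms $\vq_w=\frac12\vr\av{|\vw_j|^2\vw_j}$ add up to $\frac12\vr a^3\mu\vk$. It remains to take $\eta$ small.
\end{proof}

\begin{Lemma}\label{Lstage}
Let $Z$ be a subsolution, let $\chi=\chi(t)\in[0,1]$ be smooth, and let $\ep>0$. There is a subsolution $Z'$, with the same $\vr$ and $\vB(t_0)$, such that
\[
|\vu'-\vu|\le C\cS[Z],\qquad\int_\Om|\vu'-\vu|\dx\le C\int_\Om\cS_0[Z]\dx,\qquad|\vB'-\vB|\le\ep,
\]
\[
\cS[Z']\le3\cS[Z]\ \text{ everywhere},\qquad\cS[Z']\le\tfrac34\cS[Z]\ \text{ where }\chi=1 .
\]
The last two bounds also hold for $\cS_0$. The constant $C$ is absolute, and {\rm(L)} holds with $K=\supp\chi\times\Om$.
\end{Lemma}

\begin{proof}
Take an $\eta$-partition. Let $\vk_{j1},\vk_{j2},\vk_{j3}$ be orthonormal eigenvectors of $\tR(z_j)$, and define
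\[
b_{jl}=\Big(\frac{\vk_{jl}\cdot\tR\vk_{jl}}{2\vr}\Big)^{1/2},\qquad a_{jl}=\chi\zeta_jb_{jl},\qquad
\mu_{jl}=\frac{2\,\vq\cdot\vk_{jl}}{\vr\,\Sigma\,b_{jl}^3}.
\]
Then $a_{jl}\le\zeta_j\cS_0[Z]$, $a_{jl}(1+|\mu_{jl}|)\le C\zeta_j\cS[Z]$, and
\[
\sum_l\vr a_{jl}^2\vk_{jl}\otimes\vk_{jl}=\tfrac12\chi^2\zeta_j^2\big(\tR+O(\eta)\big),\qquad
\sum_{j,l}\tfrac12\vr a_{jl}^3\mu_{jl}\vk_{jl}=\chi^3\vq .
\]
Apply Lemma \ref{Ldir} to $(\vk_{jl},a_{jl},\mu_{jl})$ in lexicographic order, with tolerances adding up to $\eta$. When $(j,l)$ is reached, the current stress is
\[
\Big(1-\tfrac12\chi^2\sum_{i<j}\zeta_i^2\Big)\tR-\sum_{l'<l}\vr a_{jl'}^2\vk_{jl'}\otimes\vk_{jl'}+O(\eta).
\]
On $\supp\zeta_j$ this matrix maps $\vk_{jl}$ to a multiple of itself, up to $O(\eta)$. The final flow therefore satisfies
\begin{equation}\label{stage}
\tR'=(1-\tfrac12\chi^2)\tR+O(\eta),\qquad\vq'=(1-\chi^3)\vq+O(\eta),\qquad|\vB'-\vB|+|d'|\le\eta,
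\end{equation}
and the two bounds on $\vu'-\vu$ hold up to $\eta$.

We remove $d'$ by \eqref{corr} with $\mathbf f=0$ and $g=d'$. Since $\vu'$ is bounded independently of $\eta$, this preserves \eqref{stage}. It also respects (L): after the support of $\chi$, the function $\mathcal Kd'$ solves the homogeneous heat equation and is $O(\eta)$. Finally, $\la_{\min}(\tR)$ and $\cS_0[Z]$ have positive minima, so all assertions hold for small $\eta$.
\end{proof}

By (L), these lemmas also apply to flows on $(0,T]$ when the perturbation is supported away from $t=0$.

\section{Continuation of subsolutions}\label{S5}

We now show that a subsolution can be continued for an arbitrarily long time, however small its stress is.

\subsection{The system without magnetic field}

A \emph{path} on a compact time interval is a solution $[\vr,\vm,\tP]$ of
\begin{equation}\label{lin}
\p_t\vr+\Div\vm=0,\qquad\p_t\vm+\Div\tP=0,
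\end{equation}
with $\tP$ symmetric and $\vr,\vm$ continuous, that is smooth on each closed interval of a finite subdivision. Inequalities for paths are required to hold for both one-sided limits. Strict inequalities are then stable under uniformly small perturbations.

Mollification and Jensen's inequality were used to produce positive stresses in \cite{CVY}; see also \cite{BM}. We apply this idea to Galerkin approximations, and restart whenever the mollification has removed a fixed amount of energy. The restarts make the restriction $\gamma\le5/3$ unnecessary.

\begin{Lemma}\label{Leuler}
Let $\vr_1>0$ and $\vm_1$ be smooth, and let $T>T_0$ and $\ep>0$. There is a path on $[T_0,T]$ starting from $(\vr_1,\vm_1)$ such that
\begin{equation}\label{good}
\vr>0,\qquad\tR:=\tP-\tQ(\vr,\vm)>0,\qquad\cE(\vr,\vm)+\frac12\int_\Om\tr\tR\dx<\cE(\vr_1,\vm_1)+\ep .
\end{equation}
\end{Lemma}

\begin{proof}
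Put $\cE_1=\cE(\vr_1,\vm_1)$, $C_*=\max\{1,\frac32c_p\}$ and $\nu=\ep/(C_*+3)$. Call a path on $[T_0,t_1]$, $t_1>T_0$, \emph{good} if it starts from $(\vr_1,\vm_1)$, satisfies \eqref{good}, and ends in a state $(\vr_2,\vm_2)$ with $\cE_2:=\cE(\vr_2,\vm_2)<\cE_1+\nu$. The choice $\tP=\tQ(\vr_1,\vm_1)+\nu\tI$ gives a good path for a short time. From any good path with $t_1<T$ we shall construct either the required path, or a longer good path with final energy below $\cE_2-\nu/2$. Since $\cE$ is bounded below, this proves the lemma.

{\bf Step 1.} Let $X_N$ be the space of vector trigonometric polynomials of degree at most $N$ in each variable. Let $K_N\geq0$ be the product Fej\'er kernel of this degree. For $t\ge t_1$ we seek $\vr^N$ and $\vu^N(t)\in X_N$ such that
\[
\p_t\vr^N+\Div(\vr^N\vu^N)=0,\qquad\p_t(\vr^N\vu^N)+\Div\tQ(\vr^N,\vr^N\vu^N)\perp X_N\ \text{ in }L^2(\Om).
\]
The data are $\vr_2$ and $K_N*(\vm_2/\vr_2)+\mathbf c_N$, where the constant $\mathbf c_N\to0$ makes the total momentum equal to $\int_\Om\vm_2\dx$.

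If $Y$ is the flow map of $\vu^N$, then $\vr^N\circ Y=\vr_2/\det\nabla Y$. After this change of variables the problem is a smooth ordinary differential equation for $(Y-{\rm id},\vu^N)\in C^1(\Om)\times X_N$. Its solution is smooth, has positive density, and exists as long as $\vu^N$ stays bounded. Testing with $\vu^N$ shows that $\cE^N=\cE(\vr^N,\vr^N\vu^N)$ is constant. By (F1) and the Dunford--Pettis theorem, the densities stay in a weakly compact subset of $L^1$ consisting of nonnegative functions of fixed positive mass. A nonzero element of $X_N$ vanishes only on a null set. By compactness, $\int_\Om\vr^N|\vu^N|^2\dx\ge c\|\vu^N\|_{X_N}^2$ with $c>0$ independent of time. The solution is therefore global.

{\bf Step 2.} Convolution with $K_N$ annihilates $X_N^\perp$. Hence
\[
\bar\vr=K_N*\vr^N,\qquad\bar\vm=K_N*(\vr^N\vu^N),\qquad\bar\tP=K_N*\tQ(\vr^N,\vr^N\vu^N)+\nu\tI
\]
solve \eqref{lin} exactly. Let $\bar\tR=\bar\tP-\tQ(\bar\vr,\bar\vm)$ and $D(t)=\cE^N-\cE(\bar\vr,\bar\vm)(t)$. Jensen's inequality for the convex functions $(\vm\cdot\xi)^2/\vr$, $p$, $H$ and $c_pH-p$ gives
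\[
\bar\tR\ge\nu\tI,\qquad D\ge0,\qquad\frac12\int_\Om\tr\bar\tR\dx\le C_*D+\tfrac32\nu .
\]
For large $N$ we have $\cE^N<\cE_2+\nu/2$ and $D(t_1)<\nu$. Let $t_2\le T$ be the first time at which $D=\nu$, or $t_2=T$ if there is none. Then \eqref{good} holds on $[t_1,t_2]$. If $t_2<T$, the final energy is $\cE^N-\nu<\cE_2-\nu/2$.

{\bf Step 3.} The mismatch $(a,\mathbf b)=(\bar\vr,\bar\vm)(t_1)-(\vr_2,\vm_2)$ has zero mean and tends to zero in $C^1(\Om)$ as $N\to\infty$. Fix a smooth $\chi(t)$ equal to $0$ near $T_0$ and to $1$ near $t_1$, and put $\chi_1=(t-t_1)\chi$. To the old path on $[T_0,t_1]$ add
\[
\tilde\vr=\chi a-\chi_1\Div\mathbf b,\qquad\tilde\vm=\chi_1'\mathbf b-\chi'\nabla\Delta^{-1}a,\qquad\tilde\tP=-\mathcal R\p_t\tilde\vm .
\]
This solution of \eqref{lin} removes the mismatch and tends to zero uniformly. For large $N$ it preserves \eqref{good}, and the two pieces form the desired path.
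\end{proof}

\subsection{Averaging the Lorentz force}

\begin{Proposition}\label{Pext}
Let $T>T_0$. Every subsolution on $(0,T_0]$ extends to a subsolution on $(0,T]$. There are uncountably many extensions with pairwise different $\vr(T,\cdot)$.
\end{Proposition}

\begin{proof}
Put $t_0=T_0/2$. By \eqref{budget}, $\cT$ equals a constant $\cT_*$ on $[t_0,T_0]$. Choose $\ep>0$ with $\tR>2\ep\tI$ there. We first construct $\vr,\vm,\tT,\vB$ on $[t_0,T]$ such that $[\vr,\vm,\tT]$ solves \eqref{lin} and
\begin{equation}\label{open}
\vr>0,\qquad\tR:=\tT-\tQ(\vr,\vm)-\tM(\vB)>0,\qquad\cT<\cT_*,
\end{equation}
with $\cT$ given by \eqref{total}. On $[t_0,T_0]$ we take the given subsolution, with its stress lowered by $\ep\tI$.

{\bf Step 1: fast translation.} On $[T_0,T]$ let $[\vr,\vm,\tP]$ be the path of Lemma \ref{Leuler} starting from $(\vr,\vm)(T_0)$. Fix $\xi\in\mathbb R^3$ with rationally independent components, and put
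\[
\mathbf b(t)=e^{(t-T_0)\Delta}\vB(T_0),\qquad\vB(t,x)=\mathbf b\big(t,x-\Lambda(t-T_0)\xi\big).
\]
This field solves \eqref{rel}$_3$ with $\vU=\Lambda\xi$, and the sum of the two magnetic terms in \eqref{total} is constant. Since $\vF(\mathbf b)$ is smooth and has zero spatial mean, the Riemann--Lebesgue lemma, applied to each Fourier mode, gives
\[
\tilde\vm(t):=\int_{T_0}^t\vF(\vB)\dt'\to0\quad\text{in }C([T_0,T];C^1(\Om))\text{ as }\Lambda\to\infty .
\]
Add $\tilde\vm$ to $\vm$, add $-\int_{T_0}^t\Div\tilde\vm\dt'$ to $\vr$, and set $\tT=\tP+\tM(\vB)$. Then \eqref{lin} holds. The original stress had $\frac12\int_\Om\tr\tR(T_0)\dx>3\ep$, so \eqref{good} implies \eqref{open} for large $\Lambda$. We fix such a $\Lambda$.

{\bf Step 2: smoothing in time.} The tensor $\tT$ is smooth except at finitely many times $t_i\ge T_0$. Extend its left branch smoothly beyond $t_i$. On $[t_i,t_i+\eta]$, pass from this branch to the right one by a convex combination with a smooth cut-off in time. Recompute $\vm$ and $\vr$ from \eqref{lin}; they are now smooth and have changed uniformly by $O(\eta)$. Since $\tR$ and $\cT$ are affine in $\tT$, \eqref{open} persists for small $\eta$.

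We may further add $\nu\theta(t)\cos(2\pi x_1)\tI$ to $\tT$, where $0\le\theta\in C_c^\infty(T_0,T)$, $\theta\not\equiv0$, and recompute $\vm,\vr$ again. All small $\nu$ preserve \eqref{open}, and they give different functions $\vr(T,\cdot)$. The remaining steps do not change $\vr(T,\cdot)$.

{\bf Step 3: removing the slip.} Let $\vu=\vm/\vr$. Put $\vV_0=\Lambda\xi-\vu$ for $t>T_0$ and $\vV_0=0$ otherwise, so that $\vB=\vB[\vu+\vV_0]$. For a new parameter $\eta$, cover $(T_0,T)\times\Om$, up to a null set, by finitely many disjoint open boxes of diameter at most $\eta$. Let $\mathcal O$ be their union. In the box with centre $z_j$ choose a unit vector $\vn_j$ orthogonal to $\vV_0(z_j)$ and $\vB(z_j)$. Define $\phi$ in this box by solving $\p_t\phi+\vu\cdot\nabla\phi=0$ in $\mathbb R^3$, with $\phi=\vn_j\cdot x$ at the initial time of the box. Then $s=0$ and $\nabla\phi=\vn_j+O(\eta)$.

Take $\chi_\eta\in C_c^\infty(\mathcal O;[0,1])$ tending to $1$ in $L^2((T_0,T)\times\Om)$, and set
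\[
\vV=\chi_\eta\big(\vV_0-(\vV_0\cdot\vn)\vn\big),\qquad\vB_\eta=\vB[\vu+\vV].
\]
These fields are smooth on $[t_0,T]\times\Om$. As $\eta\to0$, $\vV$ stays bounded and tends to $\vV_0$ in $L^2$. By (F4), $\vB_\eta\to\vB$ uniformly and in $L^2(t_0,T;W^{1,2})$. Thus $\sup_{\mathcal O}|\vB_\eta\cdot\vn|\to0$. With $\vB_\eta$ in place of $\vB$ in \eqref{open}, we have $\tR\ge\ep_1\tI$ and $\cT\le\cT_*-\ep_1$, where $\ep_1>0$ is independent of small $\eta$.

Put $\vq=0$ and $h=0$, and define $d$ by \eqref{rel}$_4$. This gives a relaxed flow. Apply Lemma \ref{Losc} to the wave of Lemma \ref{Llayer} with $\vV'=\vV$ and $\beta=\alpha^2$. The new flow has no slip, is unchanged for $t\le T_0$, and satisfies $\tR_\la\ge(\ep_1-C\alpha-o(1))\tI$. By \eqref{budget} for the two flows,
\[
\cT_\la=\cT+\int_\Om h_w\dx+\int_{t_0}^t\!\int_\Om d_w\dx\dt'\le\cT_*-\ep_1+C\alpha+\frac C\alpha\sup_{\mathcal O}|\vB_\eta\cdot\vn|^2 ,
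\]
with $C$ independent of $\alpha$ and $\eta$. Choosing first $\alpha$, then $\eta$, and then $\la$, we obtain $\tR_\la>0$ and $\cT_\la<\cT_*$.

{\bf Step 4: the energy equation.} Add $\frac23(\cT_*-\cT_\la(t))\tI$ to $\tR_\la$. This leaves \eqref{rel}$_2$ intact, makes $\cT$ constant, and restores the original stress on $[t_0,T_0]$. Reset $h=d=0$, and let $\vq$ be any smooth extension of the original flux. Let $g$ be the right-hand side of \eqref{rel}$_4$ minus its left-hand side. Then $g$ is smooth and vanishes for $t\le T_0$. It has zero spatial mean, by \eqref{poynting} and the constancy of $\cT$. Adding $\nabla\Delta^{-1}g$ to $\vq$ completes the extension.
\end{proof}

\subsection{Convex integration scheme}

\begin{Proposition}\label{Psol}
Let $Z$ be a subsolution on $(0,\tau]$, with density $\bar\vr$, velocity $\bar\vu$ and field $\bar\vB$, and let $\delta>\tau$. There are uncountably many distributional solutions $[\vr,\vv,\vB]$ of \eqref{mhd} and \eqref{energy} in $(0,\infty)\times\Om$, with pairwise different $\vr(\delta,\cdot)$. In this set $\vr$ is smooth and positive, $\vv,\vB$ are continuous, and $\nabla\vB\in L^r_{\rm loc}$ for all $r<\infty$. For $0<t\le\tau$,
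\begin{equation}\label{close}
\vr=\bar\vr,\quad|\vv-\bar\vu|\le C\cS[Z],\quad\int_\Om|\vv-\bar\vu|\dx\le C\int_\Om\cS_0[Z]\dx,\quad|\vB-\bar\vB|\le2e^{-1/t}.
\end{equation}
\end{Proposition}

\begin{proof}
Let $Z_0$ be any of the extensions of $Z$ to $(0,\delta]$ given by Proposition \ref{Pext}, and put $\tau_j=2^{-j}\tau$. Suppose that $Z_j$ is a subsolution on $(0,\delta+j]$. Apply Lemma \ref{Lstage} with $\supp\chi\subset\{t>\tau_{j+1}\}$, with $\chi=1$ for $t\ge\tau_j$, and with $\ep=2^{-j}e^{-1/\tau_{j+1}}$. Extend the result to $(0,\delta+j+1]$ and call it $Z_{j+1}$.

Once defined at a given time, the density never changes. At a fixed time the flow is left unchanged by finitely many stages. At most one stage then multiplies $\cS$ and $\cS_0$ by a factor up to $3$, and every later stage multiplies them by at most $\frac34$. Consequently $\vu_j\to\vv$, $\vB_j\to\vB$, $\tR_j\to0$ and $\vq_j\to0$ locally uniformly in $(0,\infty)\times\Om$, and \eqref{close} holds.

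For $\theta\in C_c^\infty(0,\infty)$ and large $j$,
\[
\theta\vB_j=\curl\mathcal K(\theta\vu_j\times\vB_j)+\mathcal K(\theta'\vB_j).
\]
By (F3), $\nabla\vB_j$ converges strongly in $L^r_{\rm loc}$. We may therefore pass to the limit in \eqref{rel} and \eqref{poynting}.
\end{proof}

\section{Solutions with prescribed smooth data}\label{S6}

It remains to construct a subsolution that starts from the given data with zero stress. This is the only place where \eqref{lorentz} is used.

\begin{Proposition}\label{Pstart}
Under the hypotheses of Theorem \ref{T1} there is a subsolution $Z$ on some interval $(0,\tau]$ such that
\begin{equation}\label{poly}
C^{-1}t^4\le\vr\le C,\qquad|\vu|+\cS[Z]\le Ct^{-5},
\end{equation}
and, for every $N$,
\begin{equation}\label{small}
\int_\Om\big(|\vr-\vr_*|+|\vu-\vu_*|+\cS_0[Z]\big)\dx+\|\vB-\vB_*\|_{L^\infty(\Om)}=O(t^N).
\end{equation}
\end{Proposition}

\begin{proof}
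Let $t_j=2^{-j}$ and $I_j=[t_j,2t_j]$. We take $\tau=2t_{j_0}$ with $j_0$ large. The constants below do not depend on $j$ or $j_0$.

{\bf Step 1: direction and rate of the slip.} Put $\vF_0=\vF(\vB_0)$ and choose $x_0$ with $\vF_0(x_0)\ne0$. Then $\vB_0(x_0)$ is nonzero and orthogonal to $\vF_0(x_0)$. By the flow box theorem there are a ball $D\ni x_0$ and $\phi_0\in C^\infty(\Om)$ such that
\[
\vB_0\cdot\nabla\phi_0=0\ \text{ and }\ \nabla\phi_0\ne0\ \text{ in }\overline D,\qquad\nabla\phi_0(x_0)=(\vB_0\times\vF_0)(x_0).
\]
Let $\vn_0=\nabla\phi_0/|\nabla\phi_0|$. Multiplying $\vF_0-(\vF_0\cdot\vn_0)\vn_0$ by a suitable nonnegative cut-off function, we obtain $\vV_0\in C_c^\infty(D;\mathbb R^3)$ with
\begin{equation}\label{gain}
\vV_0\cdot\vn_0=0,\qquad\int_\Om\vV_0\cdot\vF_0\dx=\frac32 .
\end{equation}
Fix $0\le\vartheta\in C_c^\infty(1,2)$ with integral one. Put $a_j=2^{-j^2/4}$ and define $A$ by
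\[
A(0)=0,\qquad A'(t)=\sum_{j\geq 1}\frac{a_j}{t_j}\,\vartheta\Big(\frac t{t_j}\Big).
\]
This function is smooth, nondecreasing, and vanishes to infinite order at $0$. Since $a_{j+1}=2^{-1/4}t_j^{1/2}a_j$, we have on $I_j$
\begin{equation}\label{A}
A\ge a_{j+1},\qquad a_j\le Ct^{-1/2}A,\qquad A'\le Ca_j/t\le Ct^{-3/2}A .
\end{equation}

{\bf Step 2: a flow with slip.} Let $\vB_1=\curl(\vV_0\times\vB_0)$, and let $\tM_1$ be the derivative of $\tM$ at $\vB_0$ in the direction $\vB_1$. With $A_1=\int_0^tA$, $A_2=\int_0^tA_1$ and $\vm_*=\vr_*\vu_*$, set
\[
\vr=\vr_*+A_2\Div\Div\tM_1,\qquad\vm=\vr\vu=\vm_*-A_1\Div\tM_1 .
\]
Then \eqref{rel}$_1$ holds. Let $\phi$ solve $\p_t\phi+\vu\cdot\nabla\phi=0$, $\phi(0)=\phi_0$. For small $\tau$ its gradient does not vanish in $[0,\tau]\times\overline D$. Put
\[
\vV=A'(t)\big(\vV_0-(\vV_0\cdot\vn)\vn\big),\qquad\vU=\vu+\vV,\qquad\vB=\vB[\vU],\quad\vB(0)=\vB_0 .
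\]
All these fields are smooth up to $t=0$. In particular,
\begin{equation}\label{align}
|\vB\cdot\vn|\le Ct\quad\text{in }[0,\tau]\times D .
\end{equation}

In the rest of this step, $O(\cdot)$ refers to every norm $C^N(\Om)$. We have $\vu-\vu_*=O(tA)$ and $\vV=A'(\vV_0+O(t))$. The field $\mathbf b=\vB-\vB_*-A\vB_1$ vanishes at $t=0$ and satisfies
\begin{align*}
\p_t\mathbf b-\curl(\vU\times\mathbf b)-\Delta\mathbf b
&=\curl\big((\vU-\vu_*)\times\vB_*\big)-A'\vB_1+A\big(\curl(\vU\times\vB_1)+\Delta\vB_1\big)\\
&=O(A+tA').
\end{align*}
Energy estimates in Sobolev spaces give $\mathbf b=O(tA)$, and then $\p_t\mathbf b=O(A+tA')$. Therefore
\[
\tS:=\tQ(\vr_*,\vm_*)-\tQ(\vr,\vm)+\tM(\vB_*)+A\tM_1-\tM(\vB)
\]
satisfies $\tS=O(tA)$ and $\p_t\tS=O(A+A')$. By construction, \eqref{rel}$_2$ holds with $\tR=c(t)\tI+\tS$ for any function $c$.

{\bf Step 3: the gain exceeds the cost.} Choose cut-offs $\vartheta_1\in C_c^\infty(1,2)$ and $\chi_1\in C_c^\infty(D)$ with values in $[0,1]$, equal to $1$ on $\supp\vartheta$ and $\supp\vV_0$, respectively. On $I_j$, $j\ge j_0$, consider the wave of Lemma \ref{Llayer} with
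\[
\vV'=\vV|_{I_j},\qquad\chi=\vartheta_1(t/t_j)\chi_1(x),\qquad\alpha=t_j^{3/4}a_j,\qquad\beta=t_j^4 .
\]
By \eqref{A}, $\alpha\le Ct^{1/4}A$ and $|\vV|/\alpha\le Ct^{-7/4}$. Together with \eqref{align}, Lemma \ref{Llayer} gives
\begin{equation}\label{cost}
\begin{gathered}
|\vw|\le Ct^{-7/4},\qquad\av{|\vw|}\le CA',\qquad\tr\tW+\beta|\vV|^2/\alpha\le Ct^{1/2}\alpha,\\
|h_w|\le Ct^{1/4}A,\qquad|\nabla_{t,x}h_w|\le Ct^{-5}A,\qquad0\le d_w\le Ct^{1/4}A' .
\end{gathered}
\end{equation}
Define $h=h_w$ and $d=d_w$ on each $I_j$. These functions do not depend on $\tR$ or $\vq$. They vanish near the endpoints of $I_j$, so they are smooth on $(0,\tau]\times\Om$.

Let $e_*=\frac12\vr_*|\vu_*|^2+H(\vr_*)$. Then $e-e_*-\frac32c-h$ is $O(tA)$ in $C^1(\Om)$, and its time derivative is $O(A+A')$. Moreover,
\[
\vU\cdot\vF(\vB)=\vu_*\cdot\vF(\vB_*)+A'\,\vV_0\cdot\vF_0+O(A+tA').
\]
We determine $c(t)$ by requiring
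\begin{equation}\label{cdef}
\int_\Om e(t)\dx=\int_\Om e_*(0)\dx+\int_0^t\!\int_\Om\big(\vU\cdot\vF(\vB)-d\big)\dx\dt' .
\end{equation}
Subtracting the corresponding identity for the classical solution, and using \eqref{gain} and \eqref{cost}, we obtain
\begin{equation}\label{cA}
c(t)=A(t)\big(1+O(t^{1/4})\big).
\end{equation}
By \eqref{cdef}, the function $g=\vU\cdot\vF(\vB)-d-\p_te-\Div(e\vu+\Pi\vu)$ has zero spatial mean. The analogous expression vanishes for the classical solution, so the preceding estimates give $g=-\frac32c'(t)+O(t^{-5}A)$. We set $\vq=\nabla\Delta^{-1}g$. By (F2), $|\vq|\le Ct^{-5}A$. We now have a relaxed flow on $(0,\tau]$.

{\bf Step 4: inserting the layers.} By \eqref{hats}, \eqref{A}, \eqref{cost}, \eqref{cA} and Lemma \ref{Llayer}, the profiles on $I_j$ satisfy
\begin{equation}\label{prof}
\begin{gathered}
C^{-1}t^4\le\hat\vr\le C,\qquad|\hat\vu|\le Ct^{-7/4},\qquad(1-Ct^{1/4})A\,\tI\le\hat\tR\le C\tI,\qquad|\hat\vq|\le Ct^{-5}A,\\
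\big\langle|\hat\vr-\vr_*|+|\hat\vu-\vu_*|+|\hat\tR|\big\rangle\le C(A+A').
\end{gathered}
\end{equation}
Here we used $|\hat\tR|\le C(A+|\sigma-1|)$ and $|\hat\vq-\vq|\le C\big(\av{|\vw|}+(\tr\tW+|\tR|)\sup_y|\vw|\big)$.

Apply Lemma \ref{Losc} to these waves in the order $j=j_0,j_0+1,\dots$ By (L), the flow on $I_j$ is still that of Step 3 when its turn comes. Afterwards $\vV=0$ and $h=d=0$ on $I_j$. Choose the $j$-th frequency so large that each of the following is at most $2^{-j}a_{j+1}$: the error in \eqref{unif}, the error in \eqref{aver} for the last profile in \eqref{prof}, and the change of the flow in $C^j([2t_j,\tau]\times\Om)$.

The flows then converge, with all derivatives, on compact subsets of $(0,\tau]\times\Om$. The $j$-th step affects only times $t\ge t_j$, where $A\ge a_{j+1}$. Hence the accumulated error at time $t$ is at most $2^{1-j_0}A(t)$. For large $j_0$ the limit is a subsolution with $\frac12A\tI\le\tR\le C\tI$ and $|\vq|\le Ct^{-5}A$, and \eqref{poly} follows from \eqref{prof}. Finally, $\cS_0\le Ct^{-2}|\tR|^{1/2}$ and $|\vB-\vB_*|\le CA$. Since $A$ and $A'$ vanish to infinite order at $0$, the last bound in \eqref{prof} and the Cauchy--Schwarz inequality give \eqref{small}.
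\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Restrict the subsolution of Proposition \ref{Pstart} so that $\tau<\delta$, and apply Proposition \ref{Psol}. By \eqref{close}, \eqref{poly} and \eqref{small}, the differences $\vr-\vr_*$ and $\vv-\vu_*$ are $O(t^{-5})$ in $L^\infty(\Om)$ and $O(t^N)$ in $L^1(\Om)$ for every $N$. Interpolation and the uniform bounds on $\vB-\vB_*$ give \eqref{flat}.

In particular, the data are attained strongly in every $L^r$, and $\vv\times\vB\in L^r((0,T)\times\Om)$. By uniqueness for the heat equation, \eqref{duhamel} holds with $t_0=0$ and $\vU=\vv$. Then (F3) gives $\nabla\vB\in L^r((0,T)\times\Om)$. All fluxes and sources in \eqref{mhd} and \eqref{energy} are thus integrable up to $t=0$. The mass, momentum and energy densities and the field converge in $L^1(\Om)$ to their initial values. A cut-off in time now extends the weak formulations to test functions that do not vanish at $t=0$.
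\end{proof}

\section{Arbitrary magnetic fields and conditional uniqueness}\label{S7}

To prove Theorem \ref{T2} we first remove the stress near the initial time. This is the double convex integration device of \cite{DS2}, also used in \cite{CVY,BM}.

\begin{proof}[Proof of Theorem \ref{T2}]
For $\nu>0$, let $[\vr,\vu,\vB]$ be the classical solution with data \eqref{smooth} and pressure $p(\vr)+\nu\vr^{5/3}$, on an interval $[0,\tau]$ where $\vr\le2\max\vr_0$. With $\tR=\nu\vr^{5/3}\tI$ and $\vq=0$ it is a subsolution $Z_0$ for the pressure $p$. Indeed, $\frac12\tr\tR$ is the potential of the added pressure, up to a multiple of $\vr$. We have $\cS[Z_0]\le s_0:=C\sqrt\nu$.

Let $\tau_j=2^{-j}\tau$. Obtain $Z_{j+1}$ from $Z_j$ by Lemma \ref{Lstage} on $[0,\tau]$, with tolerance $2^{-j}$, with $\chi=1$ on $[0,\tau_{j+1}]$, and with $\supp\chi\subset[0,\tau_j)$. By induction,
\[
\cS[Z_j]\le(\tfrac34)^js_0\ \text{ for }t\le\tau_j,\qquad|\vu_{j+1}-\vu_j|\le C(\tfrac34)^js_0,\qquad|\vB_{j+1}-\vB_j|\le2^{-j}.
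\]
By (L), we can make $Z_{j+1}-Z_j$ so small in $C^j([\tau_j,\tau]\times\Om)$ that the limit $Z$ is a subsolution on $(0,\tau]$ with $\cS[Z]\le4(\frac34)^js_0$ on $[\tau_{j+1},\tau_j]$ for every $j$. Its velocity and field are continuous up to $t=0$. Their initial values are $\tilde\vv_0$ and $\vB_0$, where $|\tilde\vv_0-\vv_0|\le Cs_0<\ep$ for small $\nu$.

Now apply Proposition \ref{Psol}. Since $\cS[Z]\to0$ uniformly as $t\to0$, \eqref{close} shows that all the resulting solutions are continuous up to $t=0$, with data $[\vr_0,\tilde\vv_0,\vB_0]$. They are conservative weak solutions by the last paragraph of Section \ref{S6}. If $\vB_0=0$, then $\vB\equiv0$ by (F4).
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pws}]
We use the relative energy method \cite{Daf}. Write $\mathbf z=\vv-\vu_*$, $\mathbf b=\vB-\vB_*$ and $f(\vr|\vr_*)=f(\vr)-f(\vr_*)-f'(\vr_*)(\vr-\vr_*)$, and let
\[
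\mathcal H(t)=\int_\Om\Big(\tfrac12\vr|\mathbf z|^2+H(\vr|\vr_*)+\tfrac12|\mathbf b|^2\Big)\dx .
\]
Test the three evolution equations in \eqref{mhd} with $\frac12|\vu_*|^2-H'(\vr_*)$, $-\vu_*$ and $-\vB_*$. Add the integral of \eqref{energy} and use the equations for the classical solution. For almost every $t<T$ this gives
\begin{align*}
\mathcal H(t)+\int_0^t\!\int_\Om|\curl\mathbf b|^2\dx\dt'
={}&-\int_0^t\!\int_\Om\big(\vr\mathbf z\otimes\mathbf z+p(\vr|\vr_*)\tI+\tM(\mathbf b)\big):\nabla\vu_*\dx\dt'\\
&+\int_0^t\!\int_\Om\mathbf z\cdot\Big(\curl\vB_*\times\mathbf b+\Big(1-\frac\vr{\vr_*}\Big)\vF(\vB_*)\Big)\dx\dt' .
\end{align*}
By (F1), $0\le p(\vr|\vr_*)\le c_pH(\vr|\vr_*)$. Since $\vr$ is bounded, $|\vr-\vr_*|^2\le CH(\vr|\vr_*)$. Under either hypothesis of the proposition,
\[
|\mathbf z|^2\le C\big(\vr|\mathbf z|^2+|\vr-\vr_*|^2\big),
\]
as one sees by distinguishing $\vr\ge\vr_*/2$ from $\vr<\vr_*/2$. The right-hand side of the identity is therefore at most $C\int_0^t\mathcal H\dt'$, and Gronwall's lemma gives $\mathcal H=0$.
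\end{proof}

\begin{Remark}
The term $(1-\vr/\vr_*)\,\mathbf z\cdot\vF(\vB_*)$ is not controlled by the relative energy where the density is small and the velocity is large. It is the source of the gain \eqref{gain}, and it has no counterpart in the Euler system.
\end{Remark}

\end{document}
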